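\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\vk}{\vec k}
\newcommand{\vl}{\vec l}
\newcommand{\vq}{\vec q}
\newcommand{\kk}{\vec k^{\,2}}
\newcommand{\lt}{\vec l^{\;2}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf High-energy resummation in heavy-quark pair photoproduction: the next-to-leading order impact factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the next-to-leading order BFKL impact factor for the production of a tagged heavy quark by a real photon. The result is exact in the quark mass and in the number of colors, and differential in the quark momentum. All divergences are canceled analytically, leaving explicit convergent integrals of dimension at most three. This supplies the ingredient that was missing for the next-to-leading logarithmic description of the cross section and azimuthal correlations of two rapidity-separated heavy quarks in photon-photon collisions.
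\end{abstract}

\section{Introduction}

When the collision energy greatly exceeds the hard scales of a reaction, and these greatly exceed $\Lambda_{\rm QCD}$, each power of $\alpha_s$ can come with a large logarithm of the energy. The Balitsky--Fadin--Kuraev--Lipatov (BFKL) approach~\cite{BFKL} sums these logarithms. It expresses a cross section through a universal Green's function and two process-dependent impact factors. The next-to-leading logarithmic approximation (NLA) requires both the kernel~\cite{kernel} and the impact factors at next-to-leading order (NLO).

NLO impact factors are available for a short list of transitions, which includes: i) incoming partons, also massive~\cite{FFKP,CR}; ii) forward jets and light hadrons~\cite{jets}; iii) the virtual photon with massless quarks~\cite{FIK,photon}; iv) the Higgs boson~\cite{Higgs}; v) most recently, the hadroproduction of $S$-wave quarkonium states~\cite{onium}.

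Here we consider the process
\begin{equation}\label{process}
\gamma(p_1)+\gamma(p_2)\longrightarrow Q(q_1)+X+Q(q_2)\;,
\end{equation}
in which each photon creates a heavy pair and one member of each pair is tagged. It was proposed by Celiberto, Ivanov, Murdaca and Papa~\cite{CIMP} and studied further, with its hadronic analog, in Refs.~\cite{proc,hadro}. These works use the NLA Green's function with leading-order (LO) impact factors, supplemented by universal scale-dependent and $\beta_0$ terms. Ref.~\cite{CIMP} poses the NLO impact factor as an open problem.

The closest calculations miss either the mass or the tagging. The one-loop photon-Reggeon vertex of Fadin, Ivanov and Kotsky~\cite{FIK} is massless, as are the NLO dijet and single-hadron cross sections in the shock-wave formalism~\cite{CGC}. The massive one-loop photon wave function of Beuf, Lappi and Paatelainen~\cite{BLP} gives total cross sections, where final-state interactions cancel. The massive impact factor of Ref.~\cite{WPT} is also inclusive, and contains only kinematic corrections. To our knowledge, the NLO impact factor for a tagged massive quark has not been obtained.

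In this paper we derive it. The result is Eq.~(\ref{main}), and the corresponding NLA cross section is Eq.~(\ref{Cn}). We adopt the classification of loop diagrams of Ref.~\cite{FIK} and, as is done there, give the finite terms as integrals. The work is analytic and includes no numerical evaluation.

Section~2 contains the calculation of the real and virtual corrections. Section~3 gives the result, its checks and its range of validity. Section~4 is a summary.

\section{Theoretical setup}

As in Ref.~\cite{CIMP}, the photon couples directly to the heavy quark, of charge $e_Q$, and closed quark lines carry $n_f$ massless flavors. We use the pole mass $m$ and the $\overline{\rm MS}$ coupling.

\subsection{Kinematics of the process}

Let $W^2=2p_1\cdot p_2$, $p\equiv p_1$ and $\eta=2p_2/W^2$, so that $\eta\cdot p=1$. A vector $r$ has longitudinal fraction $\zeta=\eta\cdot r$ and transverse part $r_\perp$, with $r_\perp^2=-\vec r^{\,2}$. The photon has a real transverse polarization $e$. It absorbs a Reggeized gluon of momentum $k$, with $\eta\cdot k=0$ and $k^2=-\kk\neq0$.

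The tagged quark has momentum $q$ and fraction $0<z<1$. The symbol $\bar q$ always denotes the on-shell antiquark of the \emph{two-body} final state, with fraction $\bar z=1-z$ and transverse momentum $\vk-\vq$. The mass of that state and the quark velocity in its rest frame are
\[
M^2=\frac{m^2+(\vq-z\vk)^2}{z\bar z}\;,\qquad \beta=\sqrt{1-\frac{4m^2}{M^2}}\;.
\]
We exclude the single point $\beta=0$. In $D=4+2\eps$ dimensions we write
\[
a=\frac{g^2\,\Gamma(1-\eps)}{(4\pi)^{2+\eps}}\;,\qquad
\int_l\equiv\int\frac{d^{D-2}l}{\pi^{1+\eps}\Gamma(1-\eps)}\;,\qquad
S(r)=\frac{\sla r+m}{r^2-m^2}\;.
\]
The one-loop gluon trajectory is then
\begin{equation}\label{omega}
\omega=-aN_c\int_l\frac{\kk}{\lt(\vl-\vk)^2}
=-\frac{2aN_c}{\eps}(\kk)^\eps\left(1-\frac{\pi^2}{6}\eps^2+\dots\right).
\end{equation}

\subsection{The impact factor}

The NLO impact factor is defined by~\cite{FF} (see also Eq.~(2.8) of Ref.~\cite{Higgs})
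\begin{align}
\Phi(\vk)={}&\left(\frac{s_0}{\kk}\right)^{\omega}\sum_f\int\theta(s_\Lambda-s_f)\frac{ds_f\,d\rho_f}{2\pi}\frac{|\Gamma^c_f|^2}{\sqrt{N_c^2-1}}\nonumber\\
&-2aN_c\int_l\frac{\kk\,\Phi^{(0)}(\vk-\vl)}{\lt(\vl-\vk)^2}\ln\frac{s_\Lambda^2}{s_0\lt}\;,\qquad s_\Lambda\to\infty\;.\label{def}
\end{align}
Here $\Gamma_f^c$ is the photon-Reggeon vertex for a state $f$ of squared mass $s_f$ and phase space $d\rho_f$, and $s_0$ is the BFKL energy scale. We need $f=Q\bar Q$ at one loop and $f=Q\bar Qg$ at tree level. Leaving the tagged quark unintegrated, we set
\begin{equation}\label{norm}
\frac{d\Phi}{dz\,d^2q}=\kappa\,\alpha_s(\mu_R)\,F\;,\qquad
F=F_0+\frac{\alpha_s}{4\pi}F_1\;,\qquad
\kappa=\frac{\alpha e_Q^2\sqrt{N_c^2-1}}{\pi}\;.
\end{equation}

We remove from all vertices the common factor $\frac12\sqrt{4\pi\alpha}\,e_Qg$, so that the Reggeon couples to a quark as $t^c\sla\eta$. Spinor chains are reduced by the standard light-cone method~\cite{LB}. With $\tilde r=r-\eta(r^2-m^2)/(2\zeta)$ and any $w$ obeying $\eta\cdot w=0$,
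\[
S(r)=\frac{(\sla{\tilde r}+m)\sla\eta(\sla{\tilde r}+m)}{2\zeta(r^2-m^2)}+\frac{\sla\eta}{2\zeta}\;,\qquad
\sla\eta(\sla r_1+m)\sla w(\sla r_2+m)\sla\eta=4\zeta_1\zeta_2V_w\,\sla\eta\;,
\]
\[
V_w(r_1,r_2)=\frac{\sla w_\perp(\sla r_{2\perp}+m)}{2\zeta_2}+\frac{(\sla r_{1\perp}-m)\sla w_\perp}{2\zeta_1}+p\cdot w\;.
\]
Every chain thus takes the form $\bar uY\sla\eta v$. A vertex contributes $V_w$ to $Y$ and a propagator contributes $2\zeta/(r^2-m^2)$. Two adjacent vertices also give the contact term $-\sla w_{1\perp}\sla w_{2\perp}/(2\zeta)$.

Clearly $V_\eta=1$. If $w$ is orthogonal to $r_2-r_1$, then, with $x=\zeta_2-\zeta_1$ and $K=(\zeta_1r_2-\zeta_2r_1)_\perp$,
\begin{equation}\label{Om}
V_w=\frac{\vec K^2+x^2m^2}{2x\zeta_1\zeta_2}\,\Omega_w\;,\qquad
\Omega_w(r_1,r_2)=-\frac{\zeta_1\sla w_\perp\sla K+\zeta_2\sla K\sla w_\perp+x^2m\,\sla w_\perp}{\vec K^2+x^2m^2}\;.
\end{equation}
For the photon we abbreviate
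\[
\Omega(\zeta,\vec r)\equiv\Omega_e(r,r-p)=\frac{(1-\zeta)\sla r_\perp\sla e-\zeta\,\sla e\sla r_\perp-m\sla e}{m^2+\vec r^{\,2}}\;.
\]
The Born chain $\bar u[\sla\eta S(q-k)\sla e+\sla eS(q-p)\sla\eta]v$ then equals $\bar uB\sla\eta v$, with
\begin{equation}
B\equiv B(\vk)=\Omega(z,\vq)-\Omega(z,\vq-\vk)\;.
\end{equation}

Let $\langle Y\rangle$ be $\frac14{\rm Tr}\,Y$ averaged over $e$, and $|Y|^2=\langle YY^\dagger\rangle$. The spin sum of a squared chain is $8z\bar z|Y|^2$, and the phase space in Eq.~(\ref{def}) is $dz\,d^2q/(16\pi^3z\bar z)$. Hence
\begin{equation}
F_0=|B|^2=m^2R^2+(z^2+\bar z^2)\vec P^2\;,
\end{equation}
\[
R=\frac1{m^2+\vq^{\,2}}-\frac1{m^2+(\vq-\vk)^2}\;,\qquad
\vec P=\frac{\vq}{m^2+\vq^{\,2}}-\frac{\vq-\vk}{m^2+(\vq-\vk)^2}\;.
\]
This is the LO result used in Ref.~\cite{CIMP}, normalized as in Eq.~(34) of Ref.~\cite{hadro}. Wherever $F_0$ multiplies a pole, it stands for the $D$-dimensional $|B|^2$.

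\subsection{The real corrections}

\subsubsection{The amplitude}

Let the gluon have momentum $l$, fraction $x$, color $b$ and real polarization $e_g$, with $\eta\cdot e_g=0$. The antiquark $q'$ has $z'=\bar z-x$ and $\vq^{\,\prime}=\vk-\vq-\vl$. The vertex is $-g\,\bar u(t^bt^cA_1+t^ct^bA_2)\sla\eta v$.

There are eight diagrams. Six are the orderings of $\sla e$, $t^b\sla e_g$ and $t^c\sla\eta$ along the quark line. In the other two the gluon absorbs the Reggeon, which gives
\begin{equation}\label{3g}
[t^b,t^c]\,\frac{2x}{(l-k)^2}\,\bar u\left[\sla{\tilde e}_gS(p-q')\sla e+\sla eS(q-p)\sla{\tilde e}_g\right]v\;,\qquad
\tilde e_g=e_g+\frac{e_g\cdot k}{x}\,\eta\;.
\end{equation}
At fixed fractions, and with $V$ as in Eq.~(\ref{Om}), define
\begin{align*}
{\cal M}^2(\vq,\vq^{\,\prime})&=\frac{m^2+\vq^{\,2}}{z}+\frac{m^2+\vq^{\,\prime2}}{z'}+\frac{(\vq+\vq^{\,\prime})^2}{x}\;,\\
\Psi(\vq,\vq^{\,\prime})&=\frac1{{\cal M}^2}\Big[2\,\Omega(z,\vq)\,V_{e_g}(q-p,-q')-2\,V_{e_g}(q,p-q')\,\Omega(z+x,-\vq^{\,\prime})\\
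&\hspace{2cm}+\frac{\sla e\sla e_{g\perp}}{\bar z}-\frac{\sla e_{g\perp}\sla e}{z+x}\Big]\;.
\end{align*}
Since $(l-k)^2=-x{\cal M}^2$, Eq.~(\ref{3g}) reduces to $-[t^b,t^c]\Psi(\vq,\vq^{\,\prime})$.

In the other diagrams we use
\[
(q-k)^2-m^2=-z{\cal M}^2(\vq-\vk,\vq^{\,\prime})\;,\qquad (q'-k)^2-m^2=-z'{\cal M}^2(\vq,\vq^{\,\prime}-\vk)\;.
\]
When the photon vertex is in the middle, the second denominator is proportional to ${\cal M}^2-{\cal M}_2^2$. Here ${\cal M}_2^2=(m^2+\vec r^{\,2})/[\zeta(1-\zeta)]$ refers to the pair leaving that vertex, and $V_e={\cal M}_2^2\,\Omega/2$. The identity
\[
\frac{{\cal M}_2^2}{{\cal M}^2({\cal M}^2-{\cal M}_2^2)}=\frac1{{\cal M}^2-{\cal M}_2^2}-\frac1{{\cal M}^2}
\]
splits such a diagram into a final-state emission and a term of $\Psi$. The sum has the structure familiar from dipole calculations:
\begin{align}
A_1&=\Psi(\vq,\vq^{\,\prime}-\vk)-\Psi(\vq,\vq^{\,\prime})+\Omega_{e_g}(q,q+l)\left[\Omega(z+x,\vq+\vl)-\Omega(z+x,-\vq^{\,\prime})\right],\nonumber\\
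A_2&=\Psi(\vq,\vq^{\,\prime})-\Psi(\vq-\vk,\vq^{\,\prime})-B\,\Omega_{e_g}(-q'-l,-q')\;.\label{A12}
\end{align}
The contribution to $F$ is $a\int_0^{\bar z}\frac{dx}x\int_l{\cal R}$, subject to $s_f<s_\Lambda$, where
\begin{equation}
{\cal R}=\sum_{e_g}\left[\frac{N_c}2\left(|A_1|^2+|A_2|^2\right)-\frac1{2N_c}|A_1+A_2|^2\right].
\end{equation}

\subsubsection{The subtraction}

Put $m_z=m/z$ and
\[
d=\left(\vl-\frac xz\vq\right)^2+x^2m_z^2\;,\qquad \vec j=\frac1d\left(\vl-\frac xz\vq\right).
\]
Define $m_{\bar z}$, $\bar d$ and $\vec{\bar\jmath}$ by $(z,\vq)\to(\bar z,\vk-\vq)$. We subtract
\begin{equation}\label{C}
{\cal K}=F_0(\vk)\left[2N_c\left(\vec j^{\,2}+\vec{\bar\jmath}^{\;2}-\frac2{\lt}\right)-\frac2{N_c}(\vec j-\vec{\bar\jmath}\,)^2\right]+4N_c\frac{\kk F_0(\vk-\vl)}{\lt(\vl-\vk)^2}\;,
\end{equation}
which leaves
\begin{equation}\label{FR}
F_R=\int_0^1\frac{dx}x\int\frac{d^2l}\pi\left[\theta(\bar z-x)\,{\cal R}-{\cal K}\right].
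\end{equation}

Let us show that this integral converges absolutely, treating all external scales as of order one. For $x>0$ the mass keeps every denominator in Eq.~(\ref{A12}) away from zero, also at $z'\to0$, because $z'{\cal M}^2\geq m^2$. The $1/\lt$ terms of ${\cal K}$ cancel at $\vl=0$. At large $|\vl|$ the $1/|\vl|$ terms cancel in each line of Eq.~(\ref{A12}), so $A_{1,2}=O(1/\lt)$ uniformly in $x$.

It remains to examine $x\to0$. With $\vec\lambda=-\vq-\vq^{\,\prime}$, the definition of $\Psi$ gives
\[
\Psi=\frac{2\,\vec e_g\cdot\vec\lambda}{\vec\lambda^2}\left[\Omega(z,\vq)-\Omega(z,\vq+\vec\lambda)\right]+O\left(\frac{x(1+|\vec\lambda|)}{\vec\lambda^2+x}\right).
\]
For bounded $\vl$ it follows that
\[
A_1=2\,\vec e_g\cdot\vec j\,B+h+O(\varrho)\;,\qquad A_2=-2\,\vec e_g\cdot\vec{\bar\jmath}\,B-h+O(\varrho)\;,
\]
where
\begin{align*}
h&=2\,\vec e_g\cdot\left[\frac{\vl}{\lt}\left(B(\vk-\vl)-B(\vk)\right)-\frac{\vl-\vk}{(\vl-\vk)^2}B(\vk-\vl)\right],\\
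\varrho&=\frac x{\lt+x}+\frac x{(\vl-\vk)^2+x}\;.
\end{align*}
The function $h$ is bounded, since $B(0)=0$. Squaring the explicit terms reproduces ${\cal K}$, up to a bounded function times $\vec j+\vec{\bar\jmath}-2\vl/\lt$, whose integral is $O(x|\ln x|)$. The terms containing $\varrho$ integrate to $O(\sqrt x)$. At large $|\vl|$ the amplitude error is $O(x/|\vl|)$, so ${\cal R}-{\cal K}=O(x/|\vl|^3)$. Altogether $\int d^2l\,|{\cal R}-{\cal K}|=O(\sqrt x)$, as required.

We now integrate ${\cal K}$. The cut on $s_f$, which becomes $x>\lt/s_\Lambda$, matters only in its last term. Combined with the second line of Eq.~(\ref{def}) and with $\omega\ln(s_0/\kk)F_0$, that term gives
\[
a\left[F_L+N_cF_0\left(\frac{2(\kk)^\eps}{\eps^2}-\frac{\pi^2}3\right)\right],
\]
\begin{equation}\label{FL}
F_L=2N_c\int\frac{d^2l}{\pi\lt}\,\ln\frac{s_0}{\lt}\left[\frac{\kk F_0(\vk-\vl)}{(\vl-\vk)^2}-\theta(\kk-\lt)F_0(\vk)\right].
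\end{equation}

For the other terms we use $\int_l(\vec j^{\,2}-1/\lt)=-(1+1/\eps)(xm_z)^{2\eps}$ and
\[
(\vec j-\vec{\bar\jmath}\,)^2=x^2\left[\frac{2q\cdot\bar q}{z\bar z\,d\,\bar d}-\frac{m_z^2}{d^2}-\frac{m_{\bar z}^2}{\bar d^2}\right].
\]
We join $d$ and $\bar d$ with the Feynman parameter $(1+w)z/(2z_w)$, where $z_w=[1+w(z-\bar z)]/2$. Then $\int_l(\vec j-\vec{\bar\jmath}\,)^2=x^{2\eps}(J_r-H)$, with
\[
H=m_z^{2\eps}+m_{\bar z}^{2\eps}\;,\qquad
J_r=(1+\beta^2)\left(\frac{M^2}4\right)^\eps\int_{-1}^1dw\,z_w^{-2\eps}(1-\beta^2w^2)^{\eps-1}\;.
\]
The $x$ integral gives $1/(2\eps)$. With $C_F=(N_c^2-1)/(2N_c)$, the total is
\begin{equation}\label{real}
\frac{\delta F_{\rm real}}a=F_L+F_R+F_0\left[N_c\frac{2(\kk)^\eps-H}{\eps^2}-\frac{\pi^2}3N_c-\frac{2C_FH}\eps-\frac{J_r}{N_c\eps}\right].
\end{equation}

\subsection{The virtual corrections}

The one-loop vertex is extracted from scattering on a massless quark, with octet exchange of negative signature. In Feynman gauge it has three parts~\cite{FIK}: two-gluon exchange, half of the gluon self-energy, and the corrections to $\gamma g^*\to Q\bar Q$ with gluon polarization $\eta$. The quark triangle with one photon and two gluons vanishes by Furry's theorem.

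Adding a gluon to a chain amounts to the operation $-ig^2\int\frac{d^Dl}{(2\pi)^D}\,\gamma_\nu\cdots\gamma_\mu\,g^{\mu\nu}/l^2$. Suppose instead that the gluon leaves $\gamma_\mu$ with momentum $l-k$, absorbs the Reggeon and reaches $\gamma_\nu$ with momentum $l$. Then the color factor is $N_c/2$, and $g^{\mu\nu}$ is replaced by $G^{\mu\nu}/(l-k)^2$, where, with $x=\eta\cdot l$,
\begin{align}
G^{\mu\nu}&=G_F^{\mu\nu}-\left[\eta^\mu l^\nu+\eta^\nu(l-k)^\mu\right]+\frac{\kk}x\,\eta^\mu\eta^\nu\;,\label{G}\\
G_F^{\mu\nu}&=2xg^{\mu\nu}+2\eta^\mu k^\nu-2\eta^\nu k^\mu\;.\nonumber
\end{align}
The first two terms are the three-gluon vertex, split as in the pinch technique~\cite{pinch}. The last is the induced vertex~\cite{Lipatov,FM}, which represents two-gluon exchange with an eikonal target. Its coefficient is confirmed by the Ward identity $(l-k)_\mu G^{\mu\nu}=xl^\nu-l^2\eta^\nu$.

\subsubsection{Two-gluon exchange}

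We split the loop integral at $|x|=\delta$, and take $\delta\to0$ after the Regge limit, at fixed $\eps>0$.

For $|x|<\delta$, only large $p\cdot l$ contributes. At fixed $p\cdot l$ the upper block and the gluon propagators do not depend on $x$, up to a region of weight $\delta^\eps$, and the antisymmetrized target line integrates to zero. At large $p\cdot l$, the diagram with the photon between the gluons is power suppressed. The other two add up to $-B\sla\eta/(p\cdot l)$, which is the result for a quark projectile multiplied by $B$. This region therefore gives $UB$, with $U$ independent of the projectile.

We fix $U$ from the massless quark. Its complete two-gluon correction is, by Eq.~(3.14) of Ref.~\cite{FIK},
\[
\frac\omega2\left[\frac1\eps+\psi(1)+\psi(1-\eps)-2\psi(1+\eps)\right],
\]
where $\psi=\Gamma'/\Gamma$. The induced vertex gives its part with $|x|>\delta$, namely
\[
\omega\int_\delta^1\frac{dx}x(1-x)^{2\eps}=\omega\left[\psi(1)-\psi(1+2\eps)-\ln\delta\right].
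\]
The difference is
\begin{equation}\label{U}
U=\omega\ln\delta-aN_c\frac{(\kk)^\eps}{\eps^2}+O(\eps)\;.
\end{equation}

For the photon and $|x|>\delta$, we integrate the induced term over $p\cdot l$ by residues. The numerators do not depend on this variable. If $\delta<x<z$, the only pole in one half-plane is that of the quark with momentum $q-l$. There $l^2=-d/(1-x/z)$ and $(l-k)^2=-{\cal D}$, with
\[
{\cal D}=(\vl-\vk)^2+x\left[\frac{m^2+(\vk-\vq)^2}{\bar z}+\frac{m^2+(\vq-\vl)^2}{z-x}\right].
\]
If $-\bar z<x<-\delta$, we take the antiquark pole and relabel $l\to k-l$. This produces $\bar d$ and $\bar{\cal D}$, the latter again defined by $(z,\vq)\to(\bar z,\vk-\vq)$. Other values of $x$ give zero.

After the reduction of Section~2.2, the correction to $B$ is $-aN_c\int_\delta^1\frac{dx}x\int_l(t+\bar t\,)$, where
\begin{align*}
t(x,\vl)&=\theta(z-x)\,\frac{(1-x/z)\,\kk}{d\,{\cal D}}\left[\Omega(z-x,\vq-\vl)-\Omega(z,\vq-\vk)\right],\\
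\bar t(x,\vl)&=\theta(\bar z-x)\,\frac{(1-x/\bar z)\,\kk}{\bar d\,\bar{\cal D}}\left[\Omega(z,\vq)-\Omega(z+x,\vq-\vk+\vl)\right].
\end{align*}
We subtract the singular behavior by defining
\[
T=t(x,\vl)-t(0,\vl)+\bar t(x,\vl)-\bar t(0,\vl)-B\left(\frac1d+\frac1{\bar d}-\frac2{\lt}\right).
\]
Near $\vl=0$ and $x=0$, the products $d\,t$ and $\bar d\,\bar t$ are smooth and tend to $B$, so this region contributes $O(x|\ln x|)$ to $\int d^2l\,|T|$. Near $\vl=\vk$ the square brackets are $O(|\vl-\vk|+x)$, which gives $O(\sqrt x)$. Large $|\vl|$ gives $O(x)$. Hence the following integral converges absolutely:
\begin{equation}\label{FT}
F_T=-2N_c\int_0^1\frac{dx}x\int\frac{d^2l}\pi\,\langle TB^\dagger\rangle\;.
\end{equation}

The subtracted terms are elementary. We have $t(0,\vl)+\bar t(0,\vk-\vl)=B\kk/[\lt(\vl-\vk)^2]$, which yields $-\omega B\ln\delta$ and cancels the cutoff in Eq.~(\ref{U}). Also $\int_0^1\frac{dx}x\int_l(1/d-1/\lt)=-m_z^{2\eps}/(2\eps^2)$. The interference with the Born term is thus
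\begin{equation}\label{2g}
\frac{\delta F_{2g}}a=F_T+N_cF_0\,\frac{H-2(\kk)^\eps}{\eps^2}\;.
\end{equation}

\subsubsection{One-gluon exchange}

Consider first the square bracket in Eq.~(\ref{G}). Sum the chain $\gamma_\nu\cdots\gamma_\mu$ over the three positions of the photon and contract it with $l^\nu$. The identities $\bar u\sla lS(q-l)=-\bar u$ and $S(r)\sla lS(r-l)=S(r-l)-S(r)$ make the sum collapse to minus the Born chain. The same happens with $(l-k)^\mu$. What remains is a scalar bubble, $aN_c(\kk)^\eps(2-1/\eps)B$.

The self-energy multiplies the gluon propagator by $1+\Pi$, where
\[
\Pi=a(\kk)^\eps\left[-\frac{5N_c-2n_f}{3\eps}+\frac{31N_c-10n_f}9\right].
\]
With $\beta_0=(11N_c-2n_f)/3$, these two contributions give
\begin{equation}\label{se}
\frac{\delta F_{\rm se}}a=F_0\,(\kk)^\eps\left[-\frac{\beta_0}\eps+\frac{67N_c-10n_f}9\right].
\end{equation}

We are left with the Abelian diagrams and those containing $G_F$. Let ${\cal P}(l)$ be a numerator, and let Feynman parameters turn the denominators into $(l-l_0)^2-\Delta$. A triangle and a convergent box give, respectively,
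\begin{equation}\label{master}
-a\int[dy]\left({\cal P}\Delta^{\eps-1}+\frac{\Box{\cal P}}{4\eps}\Delta^\eps\right),\qquad
a\,{\cal I}[{\cal P}]\equiv a\int[dy]\left(\frac{\cal P}{\Delta^2}-\frac{\Box{\cal P}}{4\Delta}\right).
\end{equation}
Here $[dy]=\delta(1-\sum y_i)\prod dy_i$ with $y_i\geq0$, $\Box=\partial_l\cdot\partial_l$, and the numerators are evaluated at $l_0$. We write $r_a=q-p$, $r_b=q-k$, $\tau(r)=m^2-r^2$, and
\[
{\cal G}_x[Y]=\gamma_\nu Y\gamma_\mu G_F^{\mu\nu}=2x\gamma^\mu Y\gamma_\mu+2\sla kY\sla\eta-2\sla\eta Y\sla k\;,\qquad k=q+\bar q-p\;.
\]

\paragraph{Self-energy and triangles.}
Without color factors, and in units of $am^{2\eps}$, the mass-subtracted quark self-energy is $(\sla r-m)/\eps+\Sigma$. The Abelian correction to a vertex $\sla w$ is $-\sla w/\eps+\Lambda_w$, and the $G_F$ triangle is $-\sla\eta/\eps+\Lambda'$. In the two triangles $\Box{\cal P}$ equals $2(D-2)^2\sla w$ and $4(D-2)\sla\eta$. We find
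\begin{align}
\Sigma(r)&=\sla r-6m+\int_0^1dy\,[2(1-y)\sla r-4m]\ln\left(y^2+y(1-y)\frac{\tau(r)}{m^2}\right),\nonumber\\
\Lambda_w(r_1,r_2)&=-2\sla w-\int[dy]\left[2\sla w\ln\frac\Delta{m^2}+\frac{\gamma^\mu(\sla r_1-\sla\rho+m)\sla w(\sla r_2-\sla\rho+m)\gamma_\mu}\Delta\right],\label{tri}\\
\Lambda'(r_1,r_2)&=-\sla\eta-\int[dy]\left[2\sla\eta\ln\frac{\Delta'}{m^2}+\frac{{\cal G}_{y_0\zeta_1}[\sla\rho+m]}{\Delta'}\right].\nonumber
\end{align}
The momentum $r_1$ stands to the left of the vertex, $\rho=y_1r_1+y_2r_2$, and
\begin{align*}
\Delta&=(1-y_0)^2m^2+y_0[y_1\tau(r_1)+y_2\tau(r_2)]-y_1y_2(r_1-r_2)^2\;,\\
\Delta'&=y_0^2m^2+y_0[y_1\tau(r_1)+y_2\tau(r_2)]+y_1y_2\kk\;.
\end{align*}
One leg is always $r_a$ or $r_b$, for which $\tau>0$, and $(r_1-r_2)^2\leq0$. These integrals therefore converge.

\paragraph{The non-Abelian box.}
With the quark momentum $r=q-l$ as loop variable, this box is $a\,{\cal I}[{\cal P}']$, where
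\begin{align}
{\cal P}'(r)&={\cal G}_{z-\eta\cdot r}\left[(\sla r+m)\sla e(\sla r-\sla p+m)\right],\qquad r_0=y_1p+y_2q+y_3r_b\;,\label{nabox}\\
\Delta&=(y_0+y_1)^2m^2+y_0y_3\tau(r_b)+y_1y_2\tau(r_a)+y_2y_3\kk\;.\nonumber
\end{align}
The denominator vanishes only at $y_2=1$ and $y_3=1$. Near the first point $\Delta\sim y_0^2+y_1+y_3$, so $\Delta^{-2}$ is integrable. The second point is analogous.

\paragraph{The Abelian boxes.}
These dress the Born chains $\sla w_1S(r)\sla w_2$ with $(w_1,r,w_2)=(e,r_a,\eta)$ and $(\eta,r_b,e)$. From each we separate the soft limit, which is the Born chain times
\[
-ig^2\int\frac{d^Dl}{(2\pi)^D}\frac{-4q\cdot\bar q}{l^2(l^2+2l\cdot q)(l^2-2l\cdot\bar q)}=\frac{aJ_v}\eps\;,
\]
\[
J_v=(1+\beta^2)\left(\frac{M^2}4\right)^\eps\int_{-1}^1dw\,(w^2-\beta^2-i0)^{\eps-1}\;.
\]
By the Dirac equation, the remainders are $a\,{\cal I}[{\cal P}_a]$ and $a\,{\cal I}[{\cal P}_b]$, with
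\begin{align}
{\cal P}_{a,b}(l)&=(2q^\mu+\gamma^\mu\sla l)\,\sla w_1(\sla r+\sla l+m)\sla w_2\,(\sla l\gamma_\mu-2\bar q_\mu)\nonumber\\
&\quad+4q\cdot\bar q\,[(r+l)^2-m^2]\,\sla w_1S(r)\sla w_2\;,\qquad l_0=y_3\bar q-y_1q-y_2r\;,\label{abox}\\
\Delta&=(1-y_0)^2m^2+y_0y_2\tau(r)+y_*y_2\kk-y_1y_3M^2-i0\;.\nonumber
\end{align}
Here $y_*=y_3$ for $r_a$ and $y_*=y_1$ for $r_b$.

The $i0$ can be removed by an explicit contour. Set
\[
(y_0,y_1,y_2,y_3)=\frac{(1-\lambda,\;\lambda u,\;\sigma,\;\lambda(1-u))}{1+\sigma}\;,\qquad [dy]=\frac{\lambda\,d\lambda\,du\,d\sigma}{(1+\sigma)^4}\;.
\]
Rotate $\sigma\in(0,\infty)$ to the ray $\arg\sigma=-\pi/4$, and take $u=\xi+\frac i2\xi(1-\xi)(1-2\xi)$, with $0\leq\lambda,\xi\leq1$. Every term of $(1+\sigma)^2\Delta$ then has a non-positive imaginary part. The only zero is at $\lambda=\sigma=0$, where $|\Delta|\gtrsim\lambda^2+|\sigma|$. Since ${\cal P}_{a,b}(0)=0$, the integrals converge absolutely.

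\paragraph{The sum.}
With their color factors, the finite parts add up to
\begin{align}
X={}&C_F\Big[\sla eS(r_a)\Sigma(r_a)S(r_a)\sla\eta+\sla\eta S(r_b)\Sigma(r_b)S(r_b)\sla e\nonumber\\
&\qquad+\Lambda_e(q,r_a)S(r_a)\sla\eta+\sla\eta S(r_b)\Lambda_e(r_b,-\bar q)\Big]\nonumber\\
&-\frac1{2N_c}\Big[\Lambda_\eta(q,r_b)S(r_b)\sla e+\sla eS(r_a)\Lambda_\eta(r_a,-\bar q)+{\cal I}[{\cal P}_a]+{\cal I}[{\cal P}_b]\Big]\nonumber\\
&+\frac{N_c}2\Big[\Lambda'(q,r_b)S(r_b)\sla e+\sla eS(r_a)\Lambda'(r_a,-\bar q)+{\cal I}[{\cal P}']\Big]\;.
\end{align}
Their interference with the Born chain is a four-dimensional trace,
\begin{equation}\label{FX}
F_X=\frac1{z\bar z}\,{\rm Re}\,\big\langle(\sla q+m)\,X\,(\sla{\bar q}-m)\,B^\dagger\sla\eta\big\rangle\;.
\end{equation}
The ultraviolet poles sum to $-aC_Fm^{2\eps}B/\eps$. The external legs give $(Z_2-1)B$, with the on-shell constant $Z_2-1=aC_Fm^{2\eps}(3+2\eps)/[\eps(1+2\eps)]$. Therefore
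\begin{equation}\label{1g}
\frac{\delta F_{1g}}a=F_X+F_0\left[C_Fm^{2\eps}\left(\frac4\eps-8\right)-\frac{{\rm Re}\,J_v}{N_c\eps}\right].
\end{equation}

\section{Next-to-leading analysis}

\subsection{Results}

We add Eqs.~(\ref{real}), (\ref{2g}), (\ref{se}) and~(\ref{1g}). The $1/\eps^2$ terms of the first two cancel identically. The $C_F$ poles combine into $2C_F(2m^{2\eps}-H)/\eps\to4C_F\ln(z\bar z)$. The $\beta_0$ pole is removed by renormalizing the Born coupling,
\[
a=\frac{\alpha_s}{4\pi}\,\mu_R^{-2\eps}\left(1+\frac{\alpha_s}{4\pi}\frac{\beta_0}\eps\right).
\]
In $J_v$ we write the integral as that over the real axis minus that over $|w|>1$, and change $w\to1/w$ in the latter:
\[
{\rm Re}\int_{-1}^1dw\,(w^2-\beta^2-i0)^{\eps-1}=\frac{\eps\pi^2}\beta-\int_{-1}^1dw\,|w|^{-2\eps}(1-\beta^2w^2)^{\eps-1}+O(\eps^2)\;.
\]
Thus $J_r+{\rm Re}\,J_v=O(\eps)$, and the last pole cancels. The NLO correction to the impact factor~(\ref{norm}) is
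\begin{equation}\label{main}
\boxed{\begin{aligned}
F_1={}&F_0\Bigg\{\beta_0\left(\ln\frac{\mu_R^2}{\kk}+\frac53\right)+N_c\frac{4-\pi^2}3+4C_F\left[\ln(z\bar z)-2\right]\\
&\qquad-\frac{1+\beta^2}{N_c}\left[\frac{\pi^2}\beta+\int_{-1}^1\frac{dw}{1-\beta^2w^2}\ln\frac{4w^2}{[1+w(z-\bar z)]^2}\right]\Bigg\}\\
&+F_L+F_R+F_T+F_X\;,
\end{aligned}}
\end{equation}
where the four finite terms are given in Eqs.~(\ref{FL}), (\ref{FR}), (\ref{FT}) and~(\ref{FX}). By charge conjugation, the same formula holds for a tagged antiquark.

\subsection{The BFKL cross section and azimuthal coefficients}

Let $\vartheta$ and $\varphi_q$ be the azimuths of $\vk$ and $\vq$. We define the $(n,\nu)$-representation by
\begin{equation}\label{proj}
e^{in\varphi_q}\left\{c,\;c^{(1)}\right\}=\kappa\int\frac{d^2k}{\pi\sqrt2}\,(\kk)^{i\nu-3/2}e^{in\vartheta}\left\{F_0,\;\frac{F_1}{4N_c}\right\}.
\end{equation}
The function $c$ is known in terms of ${}_2F_1$~\cite{CIMP}, and the projection of $F_L$ can be expressed through it. Put $\gamma=\frac12+i\nu$ and $f(\vk)=(\kk)^{\gamma-1}e^{in\vartheta}$, with $n\geq0$. For $0<\sigma<\frac12$,
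\begin{align*}
\int\frac{d^2l}\pi\frac{(\lt)^{\sigma-1}f(\vk+\vl)}{(\kk)^\sigma f(\vk)}
&=\frac{\Gamma(\sigma)\,\Gamma(\gamma+\frac n2)\,\Gamma(1-\gamma-\sigma+\frac n2)}{\Gamma(1-\sigma)\,\Gamma(1-\gamma+\frac n2)\,\Gamma(\gamma+\sigma+\frac n2)}\\
&=\frac1\sigma+\chi+\frac\sigma2(\chi^2-i\partial_\nu\chi)+\dots\;,
\end{align*}
where $\chi=2\psi(1)-\psi(\gamma+\frac n2)-\psi(1-\gamma+\frac n2)$. The $\theta$ term of Eq.~(\ref{FL}) removes $1/\sigma$, and $\partial_\sigma$ generates $\ln\lt$. Hence $F_L$ contributes to $c^{(1)}$
\begin{equation}\label{cL}
c^{(1)}_L=\frac\chi2\left(\ln s_0+i\partial_\nu\right)c-\frac14\left(\chi^2-i\partial_\nu\chi\right)c\;.
\end{equation}

Let $c_1$, $c_1^{(1)}$ be the functions~(\ref{proj}) for the first quark, and $c_2$, $c_2^{(1)}$ their complex conjugates for the second. In terms of the quark rapidities $y_{1,2}$ and of $\varphi=\varphi_1-\varphi_2-\pi$, the cross section of the process~(\ref{process}) is
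\[
\frac{d\sigma}{dy_1dy_2\,d|\vq_1|\,d|\vq_2|\,d\varphi_1d\varphi_2}=\frac1{(2\pi)^2}\left[{\cal C}_0+2\sum_{n\geq1}\cos(n\varphi)\,{\cal C}_n\right].
\]
With $\bar\alpha_s=\alpha_sN_c/\pi$, the standard NLA representation~\cite{MN} gives
\begin{align}
{\cal C}_n={}&z_1z_2|\vq_1||\vq_2|\,\alpha_s^2\int d\nu\left(\frac{W^2}{s_0}\right)^{\bar\alpha_s\chi}\Bigg\{c_1c_2+\bar\alpha_s\left(c_1^{(1)}c_2+c_1c_2^{(1)}\right)\nonumber\\
&+\bar\alpha_s^2\,c_1c_2\ln\frac{W^2}{s_0}\left[\bar\chi+\frac{\beta_0}{8N_c}\chi\left(-\chi+\frac{10}3+2\ln\mu_R^2+i\partial_\nu\ln\frac{c_1}{c_2}\right)\right]\Bigg\}\;.\label{Cn}
\end{align}
Here $\bar\chi(n,\nu)$ is the known NLO term of the kernel eigenvalue, in the convention of Refs.~\cite{MN,CIMP}. The $e^+e^-$ cross section follows by folding with the photon fluxes, as in Eq.~(9) of Ref.~\cite{CIMP}.

\subsection{Analytic checks}

The poles, $\delta$ and $s_\Lambda$ cancel among separately computed terms, as the general argument of Ref.~\cite{FM} requires. Four further checks test the finite terms.

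i) \emph{Scale dependence.} Equations~(\ref{main}) and~(\ref{cL}) give $\partial c^{(1)}/\partial\ln s_0=\chi c/2$ and $\partial c^{(1)}/\partial\ln\mu_R^2=\beta_0c/(4N_c)$. Thus Eq.~(\ref{Cn}) is independent of both scales within the NLA. We recover the $s_0$ dependence and the $\beta_0$ term of Eq.~(7) in Ref.~\cite{CIMP}, where $\mu_R^2/(s_1s_2)$ must be read as $\mu_R^2/\sqrt{s_1s_2}$ on dimensional grounds.

ii) \emph{The heavy-quark vertex.} Apply our rules to an incoming heavy quark. Add the induced term, the $G_F$ triangle and the part of $Z_2$ proportional to $N_c$. After integration by parts, the coefficient of $\bar u\sla\eta u$ is
\[
-aN_c\int[dy]\,\frac{\kk\,\frac{1-x}x\left(1-x+\frac{1+\eps}2x^2\right)+2xm^2}{(x^2m^2+y_1y_2\kk)^{1-\eps}}+\frac{aN_c\,m^{2\eps}}{\eps(1+2\eps)}\;,\qquad x=y_0>\delta\;.
\]
These are exactly the mass-dependent terms of Eq.~(3.11) in Ref.~\cite{FFKP}.

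iii) \emph{Ward identities.} The functions~(\ref{tri}) obey
\[
\Lambda'(r,r)=\Lambda_\eta(r,r)=-\eta\cdot\partial_r\Sigma(r)\;.
\]
For $\Lambda'$ this is immediate, and for $\Lambda_\eta$ it takes one integration by parts. It tests the rational terms produced by the $D$-dimensional algebra.

iv) \emph{Threshold.} The $\pi^2/\beta$ term of Eq.~(\ref{main}) gives, for $\beta\to0$, the relative correction $-\frac1{2N_c}\frac{\pi\alpha_s}{2\beta}$. This is the Sommerfeld correction for a color-octet pair.

\subsection{Discussion}

Compared with Refs.~\cite{CIMP,proc}, Eq.~(\ref{Cn}) contains the whole process-dependent correction of relative order $\alpha_s$. It includes hard gluon emission in the fragmentation regions, the mass-dependent loops and the final-state interaction within each pair. These terms depend on the angle between $\vk$ and $\vq$, so they also affect the ratios ${\cal C}_n/{\cal C}_0$.

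The color neutrality of the photon is visible in each part. The amplitudes~(\ref{A12}) vanish at $\vk=0$, and every term of $T$ carries $\kk$ or $B$. The Abelian and $G_F$ diagrams obey a QED-like Ward identity~\cite{pinch}, which trades $\eta$ for a multiple of $k_\perp$. Power counting then indicates that $F_1$ has the behavior of $F_0$ at small and large $\kk$, up to logarithms, which is what the projection~(\ref{proj}) needs. Equation~(\ref{main}) itself does not rely on this estimate.

The result has the usual limits of a fixed-order impact factor. Large logarithms appear for $\vq^{\,2}\gg m^2$ and for $z\to0,1$, and we do not resum them. Resolved photons and hadronization are not included.

Finally, a flavor of mass $m_h$ can be kept in closed loops and subtracted at zero momentum. It changes only the gluon self-energy, adding to $F_1$ the term
\[
4F_0\int_0^1dy\,y(1-y)\ln\left(1+y(1-y)\frac{\kk}{m_h^2}\right).
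\]
In that case the same massive flavor must also be included in the kernel, which is a process-independent modification.

\section{Summary and outlook}

We have derived the NLO impact factor for the photoproduction of a tagged heavy quark, with exact dependence on its mass and momentum. Together with the known Green's function, it extends the partial resummation of Ref.~\cite{CIMP} to the full NLA, for the cross section and for all azimuthal coefficients.

The next step is to evaluate the traces and the finite integrals numerically. Until that is done, we make no statement about the size of the correction at LEP2 or at future colliders. The same impact factor can be combined with an unintegrated gluon distribution to describe forward heavy-flavor photoproduction on protons and nuclei in the linear regime. A further development would be the extension to an incoming gluon, as needed for the hadroproduction process of Ref.~\cite{hadro}.

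\end{document}
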